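\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\uc}{\underline{\mathsf{c}}}
\newcommand{\Dfb}{\mathsf{D^f_b}}
\newcommand{\Dsg}{\mathsf{D_{sg}}}
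\newcommand{\ltensor}{\otimes^{\mathbb{L}}}
\newcommand{\rHom}{\mathbb{R}\mathsf{Hom}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\hinf}{\mathsf{hinf}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\cx}{\mathsf{cx}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\coCone}{\mathsf{coCone}}
\DeclareMathOperator{\CIdim}{\mathsf{CIdim}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\qpd}{\mathsf{qpd}}
\DeclareMathOperator{\qpl}{\mathsf{qpl}}

\begin{document}

\title{Quasi-projective length versus complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cc_R(M)$ be the difference between the quasi-projective length and the quasi-projective dimension of a complex $M$.
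Matsui proved that $\cc_R(M)$ is at most the complexity $\cx_R(M)$ over a quotient of a regular local ring with infinite residue field by a regular sequence, and asked whether equality holds.
We answer this in the negative and determine all possible values.
Over every complete intersection of codimension $e$, and for all $0\le d\le e$ and $\min\{d,2\}\le r\le d$, there is a maximal Cohen--Macaulay module with $\cc_R(M)=r$ and $\cx_R(M)=d$; in Matsui's setting no other pair occurs.
In that setting equality does hold when $\Ext^*_R(M,k)$ is Cohen--Macaulay over the ring of cohomology operators.
We also prove that, over any commutative noetherian ring, every homologically finite complex is a direct summand of a complex of finite quasi-projective dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper $R$ is always a commutative noetherian ring, modules are finitely generated, and complexes have bounded and finitely generated homology.

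Gheibi, Jorgensen, and Takahashi \cite{GJT} say that a non-zero module $M$ has finite quasi-projective dimension if there is a non-zero perfect complex each of whose homology modules is a direct sum of copies of $M$.
Matsui \cite{Mat} carried this notion over to complexes by requiring instead that a perfect complex be filtered by shifts of $M$.
He defined the quasi-projective dimension $\qpd_R(M)$ and the quasi-projective length $\qpl_R(M)$ in this way, and showed that over a local ring their difference
\[
\cc_R(M)=\qpl_R(M)-\qpd_R(M)
\]
is the smallest range of such a filtration.

The basic existence theorem of that theory is \cite[Theorem 1.2]{Mat}.
It states that if $R$ is a quotient of a regular local ring with infinite residue field by a regular sequence, then every non-zero complex $M$ satisfies
\begin{equation}\label{eq:Mat}
\qpd_R(M)<\infty\qquad\text{and}\qquad \cc_R(M)\le\cx_R(M),
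\tag{$*$}
\end{equation}
where $\cx_R(M)$ is the complexity.
Moreover, $\cc_R(M)$ takes the place of complexity in Matsui's versions of the new intersection theorem and of the descent of Serre's conditions.
This led him to ask, in \cite[Question 5.11]{Mat}, whether a non-zero complex of finite complete intersection dimension has finite quasi-projective dimension, and whether then $\cc_R(M)=\cx_R(M)$.
Dey, Ferraro, and Gheibi \cite{DFG} settled the finiteness for modules, building on work of Bergh \cite{Ber}.
The equality is recorded in \cite{Mat} as open even for the rings in \eqref{eq:Mat}.

The present paper concerns the equality.
Our main result shows that it first fails in complexity three, and it lists all the values that the two invariants take together.

\begin{thm}[Lemma \ref{lower}, Corollary \ref{pairs}]\label{A}
Let $R$ be a complete intersection local ring of codimension $e$.
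\begin{enumerate}[\rm(1)]
\item
Every non-zero complex $M$ satisfies $\cc_R(M)\ge\min\{\cx_R(M),2\}$.
\item
Let $0\le d\le e$ and $\min\{d,2\}\le r\le d$.
Then there is a maximal Cohen--Macaulay module $M$ with
\[
\cc_R(M)=r\qquad\text{and}\qquad\cx_R(M)=d.
\]
If $R$ is normal, there is also a cyclic module with these invariants.
\end{enumerate}
Consequently, for the rings in \eqref{eq:Mat}, the pairs $(\cc_R(M),\cx_R(M))$ are exactly the pairs $(r,d)$ in {\rm(2)}.
\end{thm}

For instance, every artinian complete intersection has a module $M$ of maximal complexity and a free complex $0\to P_2\to P_1\to P_0\to0$ whose three homology modules are all isomorphic to $M$; see Example \ref{three}.

The modules in Theorem \ref{A} come from the following result, which says that $\cc_R$ can be prescribed by adding a direct summand.

\begin{thm}[Theorems \ref{two} and \ref{prescribe}]\label{B}
Let $R$ be a local ring, and let $M$ be a non-zero complex of finite complete intersection dimension and complexity $d$.
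\begin{enumerate}[\rm(1)]
\item
There is a complex $N$ in the thick closure of $M$ such that $\cc_R(M\oplus N)=\min\{d,2\}$.
\item
If $R$ is a complete intersection and $2\le r\le d$, then there is a complex $N$ such that $\cc_R(M\oplus N)=r$ and $\cx_R(M\oplus N)=d$.
When $M$ is a maximal Cohen--Macaulay module, $N$ can be chosen to be one too.
\end{enumerate}
\end{thm}

There is also a positive result.
For the rings in \eqref{eq:Mat}, with residue field $k$, the complexity of $M$ is the Krull dimension of $\Ext_R^*(M,k)$ over the ring of cohomology operators.
The depth of the same module bounds $\cc_R(M)$ from the other side.

\begin{thm}[Theorem \ref{depth}]\label{C}
Let $R$ be as in \eqref{eq:Mat}, and let $M$ be a non-zero complex.
Then
\[
\depth\Ext^*_R(M,k)\le\cc_R(M).
\]
In particular, $\cc_R(M)=\cx_R(M)$ if $\Ext_R^*(M,k)$ is Cohen--Macaulay.
\end{thm}
\noindent
For $M=k$, this bound follows from the work of Avramov, Buchweitz, Iyengar, and Miller \cite{ABIM}.
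We prove it with Koszul objects and the ghost lemma, a method used by Bergh, Iyengar, Krause, and Oppermann \cite{BIKO}; see also Kekkou, Letz, and Stephan \cite{KLS}.
Theorem \ref{A} needs a variant of this method in the singularity category, where the filtered object is zero.

Finally, we return to the first assertion in \eqref{eq:Mat}.
By a theorem of Pollitz \cite{Pol}, it fails over every local ring that is not a complete intersection; see \cite[Proposition 5.4]{Mat}.
Up to direct summands, however, it needs no hypothesis on the ring.

\begin{thm}[Theorem \ref{summand}]\label{D}
Over any commutative noetherian ring $R$, every complex $M$ admits a complex $N$ with $\qpd_R(M\oplus N)<\infty$.
\end{thm}
\noindent
In contrast with Theorem \ref{B}(1), here $\cc_R(M\oplus N)$ cannot be bounded independently of $R$, even when $R$ is artinian local and $M=k$; see Proposition \ref{nobound}.

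Here is an outline.
Section 2 sets up notation for filtrations and explains how to lift them from the singularity category.
Section 3 constructs filtrations of range two, which already disproves the equality.
Section 4 develops a general form of the construction and proves Theorem \ref{D}.
Section 5 establishes the lower bounds and completes the proofs of Theorems \ref{A}, \ref{B}, and \ref{C}.

\section{Preliminaries}

This section fixes terminology and records the properties of filtrations that we need.

\subsection{Conventions}

\begin{conv}
Complexes are indexed homologically, $[n]$ is the shift, and $\coCone(f)=\Cone(f)[-1]$.
We work in the derived category $\Dfb(R)$ of complexes with bounded and finitely generated homology.
We write $\hinf(X)=\inf\{i\mid \sH_i(X)\ne0\}$, and $\thick(X)$ is the smallest thick subcategory containing $X$.
The set $\NN$ contains $0$.

Let $R$ be local with residue field $k$, and put $\beta_n(X)=\dim_k\Tor_n^R(k,X)$.
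The {\em complexity} $\cx_R(X)$ is the infimum of the $d\in\NN$ with $\beta_n(X)=O(n^{d-1})$.
It is zero exactly for perfect complexes, and the complexes of complexity at most $d$ form a thick subcategory.
For the complete intersection dimension $\CIdim_R$, see \cite{AGP,SW}.
Its finiteness implies finite complexity.
Over a complete intersection of codimension $e$, every complex has finite complete intersection dimension and complexity at most $e$, and $\cx_R(k)=e$.

The {\em singularity category} $\Dsg(R)$ is the Verdier quotient of $\Dfb(R)$ by the perfect complexes.
A morphism of $\Dfb(R)$ vanishes in $\Dsg(R)$ if and only if it factors through a perfect complex.
Over a local ring, complexes that are isomorphic in $\Dsg(R)$ have the same $\beta_n$ for $n\gg0$.
Over a Gorenstein local ring, every object of $\Dsg(R)$ is isomorphic to a maximal Cohen--Macaulay module \cite[Theorem 4.4.1]{Buc}, which we may take to be non-zero by adding a free summand.
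\end{conv}

\subsection{Filtrations and their factors}

Objects in this subsection lie in a triangulated category.

\begin{nota}
For $p=\sum p_nt^n\in\NN[t^{\pm1}]$ and an object $X$, put $pX=\bigoplus_nX[n]^{\oplus p_n}$.
We consider sequences of objects $\bY=(Y_0,\dots,Y_r)$, with direct sums, shifts, and isomorphisms taken entrywise.
For $f=\sum_{i=0}^rf_i(t)z^i$ with $f_i\in\NN[t^{\pm1}]$, put
\[
fX=(f_0X,\dots,f_rX).
\]
Thus $t$ records the shift and $z$ records the position.
\end{nota}

\begin{dfn}
A {\em filtration of $X$ with factors} $(Y_0,\dots,Y_r)$ is a sequence of morphisms
\[
0=F^{r+1}\to F^r\to\cdots\to F^0\cong X
\]
with $\Cone(F^{i+1}\to F^i)\cong Y_i$ for all $i$.
Let $a=\sum a_iz^i\in\NN[z]$ have degree $r$ and satisfy $a_0>0$.
A filtration with factors
\[
a(tz)M=(M^{\oplus a_0},M[1]^{\oplus a_1},\dots,M[r]^{\oplus a_r})
\]
is a {\em filtration by $M$ of type $a$} and {\em range} $r$.
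In $\Dfb(R)$, it is {\em quasi-projective} if $X$ is perfect.
More generally, a sequence in $\Dfb(R)$ is {\em null} if it is the sequence of factors of a filtration of a perfect complex, possibly zero.
\end{dfn}

\begin{rmk}\label{compare}
These are the filtrations of \cite[Definitions 2.4 and 3.3]{Mat}, shifted so that the indices begin at zero.
Let $M\in\Dfb(R)$ be non-zero.
Then $X$ is automatically non-zero by \cite[Lemma 2.9]{Mat}, so $\qpd_R(M)<\infty$ if and only if a quasi-projective filtration by $M$ exists.
If $R$ is local, $\cc_R(M)$ is the least range of such a filtration \cite[Lemma 5.8]{Mat}; we put $\cc_R(M)=\infty$ if there is none.
If $M$ is a module, a quasi-projective filtration of type $a$ exists exactly when some perfect complex $P$ has $\sH_i(P)\cong M^{\oplus a_i}$ for all $i$; see the proof of \cite[Proposition 3.4]{Mat}.
\end{rmk}

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
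\item
Filtrations can be added and shifted, and zero factors can be inserted at any position.
In particular, if $X$ has a filtration by $M$ of type $a$, and $q\in\NN[z]$ has $q(0)>0$, then $q(t)X$ has a filtration by $M$ of type $aq$.
\item
If $X$ has a filtration with factors $(Y_0,\dots,Y_r)$, then $0$ has filtrations with factors
\[
(X[1],Y_0,\dots,Y_r)\qquad\text{and}\qquad(Y_0,\dots,Y_r,X[-1]).
\]
\item
If $0$ has a filtration with factors $(Y_0,\dots,Y_r)$ and $r\ge1$, then $Y_r[1]$ has a filtration with factors $(Y_0,\dots,Y_{r-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Zero factors are inserted by inserting identity maps.
Hence $X[s]$ has a filtration with factors $t^sz^sa(tz)M$, and we add these according to the coefficients of $q$.

(2) For the first sequence, append the map $F^0\to0$.
For the second, put $G^i=\coCone(F^i\to F^0)$.
Then $G^0=0$ and $G^{r+1}\cong X[-1]$, and the octahedral axiom gives exact triangles $G^{i+1}\to G^i\to Y_i\to G^{i+1}[1]$.

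(3) Use the objects $\Cone(F^r\to F^i)$ for $0\le i\le r$, and again the octahedral axiom.
\end{proof}

The next statement is the ghost lemma, which goes back to Kelly \cite{Kel}.

\begin{lem}\label{ghost}
Let $X$ have a filtration with $n$ factors $Y_0,\dots,Y_{n-1}$.
Let $\theta_j\colon N_j\to N_{j-1}$, for $1\le j\le n$, be morphisms with $\Hom(Y_i,\theta_j)=0$ for all $i,j$.
Then $\Hom(X,\theta_1\cdots\theta_n)=0$.
\end{lem}

\begin{proof}
Let $f\colon X\to N_n$.
By induction on $n$, the map $\theta_2\cdots\theta_nf$ vanishes on $F^1$.
It therefore factors through $Y_0$, and so its composite with $\theta_1$ is zero.
\end{proof}

\subsection{Lifting from the singularity category}

\begin{dfn}
Let $R$ be local and $M\in\Dfb(R)$.
We write $\uc_R(M)$ for the infimum of the ranges of the filtrations of $0$ by $M$ in $\Dsg(R)$.
\end{dfn}

For $M\not\simeq0$ we have $\uc_R(M)\le\cc_R(M)$.
The number $\uc_R(M)$ is unchanged by shifts and by isomorphisms in $\Dsg(R)$.
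It cannot increase under an exact functor $\Dfb(R)\to\Dfb(R')$ that preserves perfect complexes.

The first part of the following lemma is a standard comparison of Ext with Tate cohomology; cf.\ \cite{Buc}.

\begin{lem}\label{lift}
Let $R$ be a Gorenstein local ring, let $M$ be a non-zero module, and put $g=\dim R-\depth_RM$.
\begin{enumerate}[\rm(1)]
\item
If $\hinf(N)\ge g$, then $\Hom_{\Dfb(R)}(M,N)\to\Hom_{\Dsg(R)}(M,N)$ is surjective.
\item
Suppose $g\le2$.
If $0$ has a filtration by $M$ of type $a$ in $\Dsg(R)$, then there is a quasi-projective filtration by $M$ of type $a$.
Hence $\cc_R(M)=\uc_R(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write a morphism of $\Dsg(R)$ as $s^{-1}f$, where $f\colon M\to N'$ and
\[
N\xrightarrow{s}N'\to P\to N[1]
\]
is an exact triangle with $P$ a bounded complex of free modules.
Consider the brutal truncations $P_{\le g}\to P\to P_{>g}$.
Since $\Ext^i_R(M,R)=0$ for $i>g$, we have $\Hom(M,P_{>g})=0$, so the composite $M\to N'\to P$ factors through $P_{\le g}$.
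Since $\hinf(N[1])>g$, we have $\Hom(P_{\le g},N[1])=0$, so $P_{\le g}\to P$ lifts to $N'$.
We obtain a map $f'\colon M\to P_{\le g}\to N'$ whose composite to $P$ agrees with that of $f$.
Thus $f-f'=sh$ for some $h\colon M\to N$.
As $f'$ vanishes in $\Dsg(R)$, we have $s^{-1}f=h$ there.

(2) Let $(F^i)$ be the given filtration, of range $r$.
Starting from $G^{r+1}=0$, we construct $G^i\in\Dfb(R)$ with $\hinf(G^i)\ge i$ and $G^i\cong F^i$ in $\Dsg(R)$.
Given $G^{i+1}$, we have $\hinf(G^{i+1}[1-i])\ge2\ge g$.
By (1), the connecting morphism $M[i]^{\oplus a_i}\to F^{i+1}[1]\cong G^{i+1}[1]$ lifts to $\Dfb(R)$.
The cocone $G^i$ of a lift has the required properties.
The $G^i$ form a filtration by $M$ of type $a$, and $G^0$ is perfect because it vanishes in $\Dsg(R)$.
\end{proof}

\section{Filtrations of range two}

In this section $R$ is a local ring with residue field $k$.

We first check that ranges zero and one force small complexity.
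We then show that range two puts no restriction on the complexity.

\begin{lem}\label{lower}
If $M\in\Dfb(R)$ is non-zero and has finite complexity, then
\[
\cc_R(M)\ge\uc_R(M)\ge\min\{\cx_R(M),2\}.
\]
\end{lem}

\begin{proof}
We may assume that $M$ is not perfect, so that $\uc_R(M)\ge1$.
Suppose $\uc_R(M)=1$.
Then $M^{\oplus a_0}\cong M[2]^{\oplus a_1}$ in $\Dsg(R)$ for some $a_0,a_1>0$, and therefore $a_0\beta_{n+2}(M)=a_1\beta_n(M)$ for $n\gg0$.
Finite complexity excludes $a_1>a_0$.
Hence the Betti numbers are bounded, and $\cx_R(M)\le1$.
\end{proof}

\begin{dfn}
A {\em reducing chain} of length $d$ consists of complexes $K_0,\dots,K_d$, with $K_d$ perfect, and exact triangles
\[
K_j[1]\to K_{j+1}\to K_j\to K_j[2]\qquad(0\le j<d).
\]
Thus $K_{j+1}$ has a filtration by $K_j$ of type $1+z$, and all $K_j$ lie in $\thick(K_0)$.
\end{dfn}

The main construction places the $d$ triangles of a chain side by side, with shifts chosen so that their terms telescope.

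\begin{prop}\label{telescope}
Let $K_0,\dots,K_d$ be a reducing chain with $d\ge1$, and put
\[
L=\bigoplus_{j=0}^{d-1}\bigl(K_j[-3j]\oplus K_j[2j+3]\bigr).
\]
Then there is a quasi-projective filtration by $L$ of type $1+z+z^2$.
\end{prop}

\begin{proof}
Put $K'_j=K_j$ for $j<d$ and $K'_d=0$.
For $0\le j<d$, the sequences
\[
(K_j,K_j[1],K'_{j+1}[-1])\qquad\text{and}\qquad(K'_{j+1}[1],K_j,K_j[1])
\]
are null.
For $j<d-1$ this is Lemma \ref{basic}(2), and for $j=d-1$ both are the factors of filtrations of the perfect complex $K_d$.
The sequence $(K_0[1],0,K_0)$ is also null by Lemma \ref{basic}.
Shifting by $-3j$, $2j+4$, and $2$, respectively, gives the null sequences
\[
\begin{array}{llll}
(K_j[-3j],&K_j[1-3j],&K'_{j+1}[2-3(j+1)])&\quad(0\le j<d),\\[2pt]
(K'_{j+1}[2(j+1)+3],&K_j[2j+4],&K_j[2j+5])&\quad(0\le j<d),\\[2pt]
(K_0[3],&0,&K_0[2]).
\end{array}
\]
The direct sums of the three columns are $L$, $L[1]$, and $L[2]$.
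Hence $(L,L[1],L[2])$ is null.
\end{proof}

To produce chains we use the following result of Bergh \cite[proof of Theorem 3.2]{Ber}, in the form given in \cite[Theorem 3.4]{DFG}.
If $\CIdim_R(M)<\infty$ and $M$ is not perfect, then there is an exact triangle
\[
M[n-1]\to Y\to M\to M[n]
\]
with $n\ge2$, $\CIdim_R(Y)<\infty$, and $\cx_R(Y)=\cx_R(M)-1$.

\begin{lem}\label{chain}
Let $\CIdim_R(M)<\infty$ and $d=\cx_R(M)$.
Then there is a reducing chain of length $d$ with $K_0=pM$ for some non-zero $p\in\NN[t]$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial.
For $d>0$, take Bergh's triangle and put $u=1+t+\dots+t^{n-1}$.
Add this triangle, its shift by one, and the triangles $M[i-1]\to0\to M[i]\to M[i]$ for $2\le i\le n-1$.
The result is an exact triangle
\[
uM[1]\to(1+t)Y\to uM\to uM[2].
\]
By induction there is a reducing chain $K'_0,\dots,K'_{d-1}$ with $K'_0=p'Y$ and $p'\ne0$.
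Then $p'uM,\ (1+t)K'_0,\ \dots,\ (1+t)K'_{d-1}$ is a reducing chain.
\end{proof}

\begin{thm}\label{two}
Let $M\in\Dfb(R)$ be non-zero with $\CIdim_R(M)<\infty$, and put $d=\cx_R(M)$.
Then there is $N\in\thick(M)$ such that
\[
\cc_R(M\oplus N)=\uc_R(M\oplus N)=\min\{d,2\}\qquad\text{and}\qquad\cx_R(M\oplus N)=d.
\]
\end{thm}

\begin{proof}
Take a chain as in Lemma \ref{chain}.
Let $L=K_0$ if $d\le1$, and let $L$ be as in Proposition \ref{telescope} if $d\ge2$.
Then $L\in\thick(M)$, and there is a quasi-projective filtration by $L$ of range $\min\{d,2\}$.
Since $pM$ is a direct summand of $L$, some shift of $L$ has the form $M\oplus N$.
It has complexity $d$, and Lemma \ref{lower} supplies the remaining inequalities.
\end{proof}

\begin{eg}\label{three}
Let $R$ be a complete intersection of codimension $e$.
If $e\ge1$, apply Lemma \ref{chain} and Proposition \ref{telescope} to $k$, and let $M$ be a maximal Cohen--Macaulay module isomorphic to $L$ in $\Dsg(R)$.
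If $e=0$, let $M=R$.
Then $\cx_R(M)=e$.
By Lemma \ref{lift}(2) and Remark \ref{compare}, there is a perfect complex $P$ with
\[
\sH_0(P)\cong\sH_1(P)\cong\sH_2(P)\cong M
\]
and no other homology.
If $R$ is artinian, the minimal free resolution of $P$ lies in degrees $0,1,2$.
In particular, the equality in \cite[Question 5.11]{Mat} fails over every complete intersection of codimension at least three.
\end{eg}

\section{Direct summands of complexes of finite quasi-projective dimension}

In this section $R$ need not be local.

We extend the telescoping argument to filtrations of other types.
This yields Theorem \ref{D}, as well as the filtrations of type $(1+z)^r$ needed in Section 5.

Call $a=\sum_{i=0}^ra_iz^i\in\NN[z]$ {\em positive} if all of $a_0,\dots,a_r$ are positive.
Products of positive polynomials are positive.
We fix a thick subcategory $\cX\subseteq\Dfb(R)$ and a positive polynomial $a$ of degree $r\ge2$, and we consider sequences with $r+1$ entries in $\cX$.

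\begin{dfn}
\begin{enumerate}[\rm(1)]
\item
A sequence $\bY$ is {\em completable} if $p\bY\oplus\bZ\cong a(tz)L$ for some non-zero $p\in\NN[t^{\pm1}]$, some null sequence $\bZ$, and some $L\in\cX$.
\item
A sequence $\bZ$ is {\em removable} if $\bZ\oplus\bY$ is null for some completable $\bY$.
\item
An object $X\in\cX$ is {\em $a$-absorbable} if $z^iX$ is completable for all $0\le i\le r$.
\end{enumerate}
\end{dfn}

Note that $a(tz)L$ is completable for $L\in\cX$, and that null sequences are removable.

\begin{lem}\label{rules}
\begin{enumerate}[\rm(1)]
\item
Completable sequences are closed under direct sums and shifts, and so are removable sequences.
In particular, a sequence with $a$-absorbable entries is completable.
\item
If $p\bY\oplus\bZ$ is completable, with $p\ne0$ and $\bZ$ removable, then $\bY$ is completable.
\item
The $a$-absorbable objects form a triangulated subcategory containing all perfect complexes in $\cX$.
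\item
If $X$ is $a$-absorbable, then there is a quasi-projective filtration of type $a$ by $X\oplus N$ for some $N\in\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p\bY\oplus\bZ\cong a(tz)L$ and $p'\bY'\oplus\bZ'\cong a(tz)L'$, then
\[
pp'(\bY\oplus\bY')\oplus(p'\bZ\oplus p\bZ')\cong a(tz)(p'L\oplus pL').
\]
The assertions follow, since null sequences are closed under sums and shifts.

(2) Choose a completable $\bY'$ such that $\bZ\oplus\bY'$ is null.
By (1), the sequence $p\bY\oplus\bZ\oplus\bY'$ is completable, so
\[
p'p\bY\oplus\bigl(p'(\bZ\oplus\bY')\oplus\bZ'\bigr)\cong a(tz)L
\]
with $p'\ne0$ and $\bZ'$ null.
The term in parentheses is null.

(3) An object $V\in\cX$ is $a$-absorbable as soon as every $z^jV$ is removable.
Indeed, $a(tz)V$ is then the direct sum of $t^iz^iV$ and a removable sequence, because $a_i>0$, and (2) applies.
If $V$ is perfect, every $z^jV$ is null.
Now let $U\to V\to W\to U[1]$ be an exact triangle with $U$ and $W$ $a$-absorbable.
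Lemma \ref{basic}(2), applied to this triangle and to its rotation, shows that
\[
(V,W[-1],U[-1]),\qquad(U[1],V,W[-1]),\qquad(W[1],U[1],V)
\]
are null.
By inserting zeros into one of them, we can place $V$ at any position $j\in\{0,\dots,r\}$.
The other entries are $a$-absorbable, so $z^jV$ is removable.
Closure under shifts follows from (1).

(4) The sequence $(t+z)X$ is both null and completable.
Hence there is a null sequence of the form $a(tz)L\cong p(t+z)X\oplus\bZ$ with $p\ne0$.
Comparing the entries in position zero, we see that a shift of $X$ is a direct summand of $L^{\oplus a_0}$.
A suitable shift of $L^{\oplus a_0}$ is the required object.
\end{proof}

The next proposition is the key step.
Its proof uses the fact that $(t+z)b(tz)X$ splits in two ways: into shifted copies of $b(tz)X$, and into shifted copies of the null sequence $(t+z)X$.

\begin{prop}\label{absorb}
Let $a=bq$, where $b$ and $q$ are positive and $\deg q\ge2$.
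Let $X\in\cX$, and suppose that an $a$-absorbable object $F$ has a filtration by $X$ of type $b$.
Then $X$ is $a$-absorbable.
\end{prop}

\begin{proof}
Put $B=b(tz)$, $m=\deg b$, and $n=\deg q$, so that $r=m+n$.

For $0\le s\le n$, the sequence $z^sBX$ is removable.
Indeed, by Lemma \ref{basic} it becomes null once we put $F[1]$ in position $s-1$ if $s>0$, or $F[-1]$ in position $m+1$ if $s=0$.
Since
\[
a(tz)X=\bigoplus_{s=0}^nq_st^sz^sBX
\]
with all $q_s>0$, Lemma \ref{rules}(2) shows that each $z^sBX$ is completable.
Hence $fBX$ is completable for every $f\in\NN[t^{\pm1}][z]$ of degree at most $n$ in $z$.

Put $E_i=z^i(t+z)$ for $0\le i<r$, and $E=t+z^2$.
The sequences $E_iX$, and $z^lEX$ for $0\le l\le r-2$, are null.
For $0\le s<n$, the previous paragraph shows that
\[
E_sBX=\bigoplus_{l=0}^mb_lt^lE_{s+l}X
\qquad\text{and}\qquad
EBX=\bigoplus_{l=0}^mb_lt^lz^lEX
\]
are completable; the second uses $n\ge2$.
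All $b_l$ are positive, and $s+l$ takes every value from $0$ to $r-1$.
By Lemma \ref{rules}(2), all $E_iX$ and $EX$ are completable.

Finally, the identities
\[
(1+t)z=E_0+E_1-E,\qquad(1+t)z^{i+1}+t(1+t)z^i=(1+t)E_i
\]
show that each $(1+t)z^i$, for $0\le i\le r$, is a $\ZZ[t^{\pm1}]$-linear combination of $E_0,\dots,E_{r-1},E$.
Moving the negative terms to the other side gives $(1+t)z^i+U=V$, where $U$ and $V$ are $\NN[t^{\pm1}]$-linear combinations of the same polynomials.
Then $VX$ is completable and $UX$ is null.
By Lemma \ref{rules}(2), $z^iX$ is completable.
\end{proof}

\begin{cor}\label{binomial}
Let $R$ be local, let $\CIdim_R(M)<\infty$, and let $r\ge3$.
Then there is a quasi-projective filtration of type $(1+z)^r$ by $M\oplus N$ for some $N\in\thick(M)$.
\end{cor}

\begin{proof}
Take $\cX=\thick(M)$, $b=1+z$, $q=(1+z)^{r-1}$, and $a=bq$.
Let $K_0=pM,K_1,\dots,K_d$ be a chain as in Lemma \ref{chain}.
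The perfect complex $K_d$ is $a$-absorbable.
By Proposition \ref{absorb} and descending induction, so is $K_0$.
Apply Lemma \ref{rules}(4) to $K_0$ and shift.
\end{proof}

We can now treat arbitrary rings.

\begin{thm}\label{summand}
For every $M\in\Dfb(R)$ there is $N\in\Dfb(R)$ such that $\Supp N\subseteq\Supp M$ and $\qpd_R(M\oplus N)<\infty$.
\end{thm}

\begin{proof}
Let $\cX$ consist of the complexes supported in $\Supp M$.
Let $\cA$ consist of those $X\in\cX$ for which there is a positive polynomial $b_X$ such that $X$ is $b_Xq$-absorbable for every positive $q$ of degree at least two.
By Lemma \ref{rules}(4), it is enough to prove $\cA=\cX$.

Taking products of the polynomials $b_X$ and using Lemma \ref{rules}(3), we see that $\cA$ is a triangulated subcategory containing the perfect complexes in $\cX$.
It also has the following property.
\begin{itemize}
\item[$(\dagger)$] If $F\in\cA$ has a filtration by $X\in\cX$, then $X\in\cA$.
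\end{itemize}
To see this, let $b$ be the type of the filtration.
The product $b\cdot(1+z+\dots+z^{\deg b})$ is positive, so by Lemma \ref{basic}(1) we may assume that $b$ is positive.
Proposition \ref{absorb} then allows us to take $b_X=bb_F$.

As a triangulated category, $\cX$ is generated by the modules $R/\fp$ with $\fp\in\Supp M$.
Suppose that one of them is not in $\cA$, and choose such a $\fp$ maximal.
Then $\cA$ contains every complex supported in $V(\fp)\setminus\{\fp\}$.
Let $K$ be the Koszul complex on $n$ generators of $\fp$; it lies in $\cA$.
Each $\sH_i(K)$ is a module over the domain $R/\fp$.
Let $b_i$ be its rank, so that $b_0=1$.

We construct a filtration $(F^i)$ with factors $Y_i=(R/\fp)[i]^{\oplus b_i}$, together with maps $\varphi_i\colon F^i\to\tau_{\ge i}K$ to the good truncations that are isomorphisms at $\fp$.
Start with $F^{n+1}=0$, and suppose that $\varphi_{i+1}$ is given.
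Choose $u\colon Y_i\to\sH_i(K)[i]$ that is an isomorphism at $\fp$, and let $\delta\colon\sH_i(K)[i]\to(\tau_{\ge i+1}K)[1]$ be the connecting map.
The module $\Hom(Y_i,\Cone(\varphi_{i+1})[1])$ vanishes at $\fp$.
After multiplying $u$ by an element outside $\fp$, we may therefore write $\delta u=\varphi_{i+1}[1]\circ v$ for some $v\colon Y_i\to F^{i+1}[1]$.
Put $F^i=\coCone(v)$, and complete $\varphi_{i+1}$ and $u$ to a morphism of triangles.
The resulting map $\varphi_i$ is an isomorphism at $\fp$.

The cone of $\varphi_0\colon F^0\to K$ is supported in $V(\fp)\setminus\{\fp\}$, so $F^0\in\cA$.
Now $(\dagger)$ gives $R/\fp\in\cA$, a contradiction.
\end{proof}

\begin{rmk}
Complexes are needed in Theorem \ref{summand} even if $M$ is a module.
Over an artinian local ring, a non-zero module of finite quasi-projective dimension has quasi-projective dimension zero \cite[Theorem 4.4]{GJT}, and so it embeds in a free module.
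Unless the ring is Gorenstein, such a module cannot have the injective hull of the residue field as a direct summand.
\end{rmk}

We close this section by showing that the uniform bound in Theorem \ref{two} has no analogue for general rings.

\begin{prop}\label{nobound}
For every field $k$ and every $r\ge1$, there is an artinian local ring $R$ with residue field $k$ such that $\cc_R(k\oplus N)>r$ for all $N\in\Dfb(R)$.
\end{prop}

\begin{proof}
Choose $n>\binom{r+1}{2}$ and integers $e_1,\dots,e_n$ with $e_1\ge2r$ and $e_{j+1}>e_j^3$.
Put
\[
B_j=k[x_1,\dots,x_{e_j}]/(x_1,\dots,x_{e_j})^2,\qquad R=B_1\otimes_k\cdots\otimes_kB_n.
\]
Suppose that $(F^i)$ is a quasi-projective filtration by $M=k\oplus N$ of type $a$, with $\deg a\le r$, and denote its factors by $Y_i$.

Fix $j$ and write $e=e_j$.
As $R$ is finite and free over $B_j$, the filtration remains quasi-projective over $B_j$.
We compute Betti numbers over $B_j$.
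The complex $M$ is not perfect and its high syzygies are $k$-vector spaces, so $\beta_{m+1}(M)=e\beta_m(M)>0$ for $m\gg0$.
For such $m$ we may assume $\beta_m(F^0)=0$, and the triangles of the filtration give
\[
\beta_m(Y_i)\le\beta_m(F^i)+\beta_{m-1}(F^{i+1})\le\sum_{l<i}\beta_{m+1}(Y_l)+\sum_{l>i}\beta_{m-1}(Y_l).
\]
With $w_i=a_ie^{-i}$, this reads
\[
w_i\le e\sum_{l<i}w_l+e^{-1}\sum_{l>i}w_l.
\]
Choose $i$ with $w_i$ maximal.
The last term is at most $w_i/2$, so some $l<i$ satisfies $w_l\le w_i\le2re\,w_l\le e^2w_l$.
It follows that $a_l>0$ and
\[
e_j\le(a_i/a_l)^{1/(i-l)}\le e_j^3.
\]
The intervals $[e_j,e_j^3]$ are disjoint, so different $j$ give different pairs $l<i$.
There are at most $\binom{r+1}{2}$ such pairs, contrary to the choice of $n$.
\end{proof}

\section{Quasi-projective length over complete intersections}

In this section all base rings are local with residue field $k$.

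We prove two lower bounds by means of cohomology operators.
The second one, combined with Corollary \ref{binomial}, produces all values between $2$ and the complexity.

\subsection{Lower bounds}

Let $(Q,\fn,k)$ be a regular local ring and $A=Q/(f_1,\dots,f_r)$, where $f_1,\dots,f_r$ is a regular sequence.
Let $S=A[\chi_1,\dots,\chi_r]$ be the ring of cohomology operators, with $|\chi_i|=2$, and put $S_+=(\chi_1,\dots,\chi_r)$.
We use the following standard facts; see \cite{Gul,AS} and \cite[Sections 9.1 and 10.2]{IFR}.
\begin{itemize}
\item
The ring $S$ acts centrally on $\Dfb(A)$: each $\Ext^*_A(X,Y)$ is a graded $S$-module, and composition is $S$-bilinear.
These modules are finitely generated.
\item
If all $f_i$ lie in $\fn^2$, then $\Ext^*_A(k,k)$ is free over $k[\chi_1,\dots,\chi_r]$.
\end{itemize}
The depth of $\Ext^*_A(X,k)$ is taken with respect to $S_+$.

Given homogeneous elements $y_1,\dots,y_n\in S_+$, we define Koszul objects by $N_0=k$ and exact triangles
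\[
N_j\xrightarrow{\theta_j}N_{j-1}\xrightarrow{y_j}N_{j-1}[|y_j|]\to N_j[1].
\]
The long exact sequences give the following properties, where (K1) uses $|y_j|\ge2$ and (K3) follows by induction on $j$.
\begin{itemize}
\item[(K1)]
$\hinf(N_j)=0$, and $\sH_0(\theta_j)$ is an isomorphism.
\item[(K2)]
The image of $\Ext^*_A(X,\theta_j)$ is the kernel of $y_j$ on $\Ext^*_A(X,N_{j-1})$.
\item[(K3)]
If $y_1,\dots,y_j$ is regular on $H=\Ext_A^*(X,k)$, then $\Ext_A^*(X,\theta_j)=0$, and $\Ext^*_A(X,N_j)$ is a shift of $H/(y_1,\dots,y_j)H$.
\end{itemize}

\begin{thm}\label{depth}
Every non-zero $M\in\Dfb(A)$ satisfies $\cc_A(M)\ge\depth\Ext^*_A(M,k)$.
\end{thm}

\begin{proof}
Let $n$ be the depth, and choose a homogeneous sequence $y_1,\dots,y_n\in S_+$ that is regular on $\Ext^*_A(M,k)$.
Suppose that a perfect complex $F\not\simeq0$ has a filtration by $M$ of range less than $n$.
Put $i=\pd_A(F)$, and choose a non-zero map $f\colon F\to k[i]$.
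By (K1), $\Hom(F,N_{j-1}[i+|y_j|])=0$ for all $j$.
Hence $f$ lifts successively along $\theta_1[i],\dots,\theta_n[i]$.
The filtration of $F$ has at most $n$ factors, so (K3) and Lemma \ref{ghost} give $f=0$, a contradiction.
\end{proof}

Passing to a high syzygy truncates $\Ext^*_A(M,k)$ and can lower its depth.
To obtain modules, we need a bound for $\uc_A$ instead.

\begin{prop}\label{stable}
Assume that $r\ge2$ and that all $f_i$ lie in $\fn^2$.
Let $V$ be a finite direct sum of complexes $k[i]$ with $i\le0$, in which $k[0]$ occurs.
Then every $W\in\Dfb(A)$ satisfies
\[
\uc_A(V\oplus W[-n])\ge r\qquad\text{for all }n\gg0.
\]
\end{prop}

\begin{proof}
We may replace $W$ by a non-zero module isomorphic to it in $\Dsg(A)$.
Put $g=\dim A$.

\smallskip
\noindent\emph{Step 1: the maps $\theta_j$.}
We choose $y_1,\dots,y_r$ inductively, so that they form a regular sequence on $\Ext^*_A(k,k)$.
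By prime avoidance, take a homogeneous $y_j\in S_+$ outside all associated primes of $\Ext^*_A(k\oplus W,N_{j-1})$ that do not contain $S_+$.
By (K3), the module $\Ext^*_A(k,N_{j-1})$ has depth $r-j+1>0$, so $y_j$ is regular on it.
The kernel of $y_j$ on $\Ext^*_A(W,N_{j-1})$ is finitely generated and killed by a power of $S_+$, so it vanishes in large degrees.
By (K2), there is therefore $i_0\ge g$ such that
\[
\Ext^*_A(k,\theta_j)=0,\qquad\Ext_A^i(W,\theta_j)=0\qquad(i\ge i_0,\ 1\le j\le r).
\]
Together with (K1) and Lemma \ref{lift}(1), this shows that
\begin{equation}\label{eq:ghost}
\Hom_{\Dsg(A)}(Y,\theta_j)=0
\quad\text{for }Y=k[-i]\ (i\ge g)\text{ and }Y=W[-i]\ (i\ge i_0).
\tag{$**$}
\end{equation}

\smallskip
\noindent\emph{Step 2: the composite $\theta=\theta_1\cdots\theta_{r-1}$ satisfies $\Hom_{\Dsg(A)}(k[1-g],\theta)\ne0$.}
Let $\sigma\colon k[-g]\to A$ generate $\Ext_A^g(k,A)\cong k$, and let $\kappa\colon A\to C=\Cone(\sigma)$ be the natural map.
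Then $C\cong k[1-g]$ in $\Dsg(A)$.
By (K1), there is $\iota\colon A\to N_r$ such that $\theta\theta_r\iota$ is the canonical surjection $\pi\colon A\to k$.
Since $\Ext^*_A(k,\theta_r)=0$, we have $\theta_r\iota\sigma=0$.
Hence $\theta_r\iota=\psi\kappa$ for some $\psi\colon C\to N_{r-1}$.

Suppose that $\theta\psi$ vanishes in $\Dsg(A)$.
Then it factors as $C\xrightarrow{u}P\xrightarrow{v}k$ with $P$ perfect, and $h=u\kappa\colon A\to P$ satisfies $h\sigma=0$ and $vh=\pi$.
For perfect complexes $P'$ there are natural isomorphisms
\[
\rHom_A(k,P')\simeq\rHom_A(k,A)\ltensor_AP'\simeq k[-g]\ltensor_AP'.
\]
Thus $\Ext^g_A(k,-)\cong\Tor_0^A(k,-)$ on perfect complexes.
The equation $h\sigma=0$ says that $\Ext^g_A(k,h)=0$, so $\Tor_0^A(k,h)=0$.
Then $\Tor_0^A(k,\pi)=0$, which is false.

\smallskip
\noindent\emph{Step 3: conclusion.}
Let $n\ge i_0$ and $M=V\oplus W[-n]$, and suppose $\uc_A(M)<r$.
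By Lemma \ref{basic}(1), the zero object of $\Dsg(A)$ has a filtration by $M$ of range exactly $r-1$, say of type $a$.
Apply Lemma \ref{basic}(3) and shift by $1-g-r$.
We find that $M[1-g]^{\oplus a_{r-1}}$ has a filtration with the $r-1$ factors
\[
M[i+1-g-r]^{\oplus a_i}\qquad(0\le i\le r-2).
\]
All the shifts here are at most $-g-1$, so each factor is a direct sum of objects listed in \eqref{eq:ghost}.
Lemma \ref{ghost} gives $\Hom_{\Dsg(A)}(M[1-g],\theta)=0$.
Since $k$ is a direct summand of $M$, this contradicts Step 2.
\end{proof}

\subsection{The possible values}

From now on $R$ is a complete intersection of codimension $e$.
Write $\widehat R=Q/(f_1,\dots,f_e)$, where $(Q,\fn,k)$ is regular and $f_1,\dots,f_e\in\fn^2$ is a regular sequence.
For $0\le r\le e$, put $A_r=Q/(f_1,\dots,f_r)$.
Let
\[
\Phi_r\colon\Dfb(R)\to\Dfb(A_r)
\]
be $-\otimes_R\widehat R$ followed by restriction of scalars.
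This exact functor preserves perfect complexes, because $\widehat R$ is perfect over $A_r$.

\begin{lem}\label{test}
Regard $X_r=k\ltensor_{A_r}\widehat R$ as a complex over $R$.
Then $X_r\in\Dfb(R)$, and the following hold.
\begin{enumerate}[\rm(1)]
\item $\cx_R(X_r)=r$.
\item There is a quasi-projective filtration by $X_r$ of type $(1+z)^r$.
\item $\Phi_r(X_r)\simeq(1+t)^{e-r}k$.
\end{enumerate}
\end{lem}

\begin{proof}
If $T\in\Dfb(\widehat R)$ has homology of finite length, then $T$ lies in $\Dfb(R)$ and the natural map $T\otimes_R\widehat R\to T$ is an isomorphism.
In particular, $T$ has the same Betti numbers over $R$ and over $\widehat R$.
This applies to $Y\ltensor_{A_r}\widehat R$ whenever $Y\in\Dfb(A_r)$ has homology of finite length.

Hence $\cx_R(X_r)=\cx_{A_r}(k)=r$, which is (1).
The perfect $A_r$-complex $k\ltensor_QA_r$ has homology $k^{\oplus\binom ri}$ in degree $i$.
Its good truncations form a filtration by $k$ of type $(1+z)^r$, and applying $-\ltensor_{A_r}\widehat R$ gives (2).
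For (3), resolve $\widehat R$ over $A_r$ by the Koszul complex on $f_{r+1},\dots,f_e$.
\end{proof}

\begin{thm}\label{prescribe}
Let $M\in\Dfb(R)$ have complexity $d$, and let $2\le r\le d$.
Then there is $N\in\Dfb(R)$ such that
\[
\cc_R(M\oplus N)=\uc_R(M\oplus N)=r\qquad\text{and}\qquad\cx_R(M\oplus N)=d.
\]
If $M$ is a maximal Cohen--Macaulay module, then $N$ can be chosen to be one too.
\end{thm}

\begin{proof}
For $r=2$, use Theorem \ref{two}.
Let $r\ge3$.
By Corollary \ref{binomial}, there is $L=M\oplus N'\in\thick(M)$ admitting a quasi-projective filtration of type $(1+z)^r$.
Put
\[
L_n=L\oplus X_r[n+r-e].
\]
Lemma \ref{test}(1),(2) gives $\cx_R(L_n)=\max\{d,r\}=d$ and $\cc_R(L_n)\le r$.
By Lemma \ref{test}(3),
\[
\Phi_r(L_n)[-n]\simeq(1+t^{-1})^{e-r}k\oplus\Phi_r(L)[-n].
\]
For $n\gg0$, Proposition \ref{stable} therefore yields
\[
r\le\uc_{A_r}(\Phi_r(L_n))\le\uc_R(L_n)\le\cc_R(L_n)\le r.
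\]
Thus $N=N'\oplus X_r[n+r-e]$ works.

If $M$ is maximal Cohen--Macaulay, replace $N$ by a maximal Cohen--Macaulay module isomorphic to it in $\Dsg(R)$.
This changes neither $\uc_R(M\oplus N)$ nor the complexity, and Lemma \ref{lift}(2) applies.
\end{proof}

\begin{cor}\label{pairs}
Let $0\le d\le e$ and $\min\{d,2\}\le r\le d$.
Then there is a maximal Cohen--Macaulay module $M$ with $\cc_R(M)=r$ and $\cx_R(M)=d$.
If $R$ is normal, there is also a cyclic module with these invariants.
\end{cor}

\begin{proof}
For $d=0$, take $R$.
For $d\ge1$, there is a complex $L$ with $\uc_R(L)=r$ and $\cx_R(L)=d$.
Indeed, if $d=1$ we take $X_1$ and use Lemmas \ref{test} and \ref{lower}, and if $d\ge2$ we apply Theorem \ref{prescribe} to $X_d$.
By Lemma \ref{lift}(2), a maximal Cohen--Macaulay module $M$ isomorphic to $L$ in $\Dsg(R)$ has the required invariants.

Let $R$ be normal.
Since $M$ is torsion-free, Bourbaki's theorem \cite[Chapter VII, \S4, Theorem 6]{Bou} provides an exact sequence $0\to G\to M\to I\to0$ with $G$ free and $I$ an ideal.
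The ideal is proper because $M$ is not free.
We have $R/I\cong M[1]$ in $\Dsg(R)$, and the depth lemma gives $\depth R/I\ge\dim R-2$.
Hence $\cx_R(R/I)=d$, and $\cc_R(R/I)=r$ by Lemma \ref{lift}(2).
\end{proof}

Together with Lemma \ref{lower} and \eqref{eq:Mat}, this proves Theorem \ref{A}.

\begin{rmk}
In a footnote in \cite[Section 5]{Mat}, Matsui expects $\qpl_R(M)$ to agree with the invariant $\CIdim_R(M)+\cx_R(M)$ studied in \cite{AGP}.
The maximal Cohen--Macaulay modules of Corollary \ref{pairs} have $\qpd_R(M)=\CIdim_R(M)=0$ by the Auslander--Buchsbaum formulas.
For them the two invariants are $r$ and $d$, respectively.
\end{rmk}

The gap is unbounded for cyclic, hence indecomposable, modules over artinian rings as well.

\begin{cor}\label{artin}
For every $d\ge2$, there are an artinian complete intersection $\overline R$ and a cyclic $\overline R$-module $C$ with $\cc_{\overline R}(C)\le4$ and $\cx_{\overline R}(C)\ge d$.
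\end{cor}

\begin{proof}
Let $R$ be the local ring at the vertex of the cone over a smooth complete intersection of $d$ quadrics in $\mathbb P^{d+1}_{\mathbb C}$.
It is a normal complete intersection of dimension two and codimension $d$.
Take a maximal Cohen--Macaulay module $M$ with $\cc_R(M)=2$ and $\cx_R(M)=d$.
The module $M\oplus\Omega M$ has trivial divisor class.
It is isomorphic to $M\oplus M[-1]$ in $\Dsg(R)$, so it has the same two invariants as $M$.
A Bourbaki ideal $I$ of this module has free reflexive hull, so we may take $I$ to have height two.
As in Corollary \ref{pairs}, the finite length module $C=R/I$ has $\cc_R(C)=2$ and $\cx_R(C)=d$.

Let $P\not\simeq0$ be a bounded free complex whose homology lies in degrees $0,1,2$ and consists of direct sums of copies of $C$.
The module $\Hom_{\Dfb(R)}(P,P)$ has finite length.
Choose a system of parameters $x,y$ that annihilates it, and hence annihilates $C$.
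Put $\overline R=R/(x,y)$.
Resolving $\overline R$ by the Koszul complex, we get
\[
P\otimes_R\overline R\simeq P\oplus P[1]^{\oplus2}\oplus P[2]\qquad\text{in }\Dfb(R).
\]
So the perfect $\overline R$-complex $P\otimes_R\overline R$ shows that $\cc_{\overline R}(C)\le4$.
The change of rings spectral sequence
\[
\Tor_p^{\overline R}(C,\Tor_q^R(\overline R,k))\Longrightarrow\Tor_{p+q}^R(C,k)
\]
gives $\cx_{\overline R}(C)\ge\cx_R(C)=d$.
\end{proof}

The maximal Cohen--Macaulay modules in Corollary \ref{pairs} are constructed as direct sums, while Corollary \ref{artin} gives only inequalities.
We do not know the answer to the following question.

\begin{ques}
Over an arbitrary complete intersection, is each pair $(r,d)$ in Corollary \ref{pairs} attained by an indecomposable maximal Cohen--Macaulay module?
\end{ques}

\end{document}
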